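\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Complete intersection quotients by reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the quotients $V\git G$ that are complete intersections, for an arbitrary complex reductive group $G$. We prove that such a quotient has $k$-rational singularities exactly when its singular locus has codimension at least $2k+2$. The case $k=0$ is Boutot's theorem. If the singular locus has dimension $s$, it follows that the ring of invariants has at most $s+2$ defining relations. We also show that a hypersurface quotient has multiplicity at most $s+2$. Finally, the singularity transversal to a component of the singular locus of a complete intersection quotient is of type $A$, $D$ or $E$. There is one possible exception, a degenerate pair of equations of order two along a component of odd codimension.
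\end{abstract}

\section{Introduction}

The closed orbits of a reductive group $G$ on a representation $V$ are parametrized by the affine variety $V\git G=\operatorname{Spec}\C[V]^G$. By Luna's slice theorem \cite{Luna} these varieties are the local models for all geometric invariant theory quotients of smooth varieties, including moduli spaces of quiver representations. After the smooth ones, the simplest of them are the complete intersections (C.I. for short). It is an old problem of invariant theory to understand what the C.I. property forces.

Answers are known for particular classes of groups. For finite $G$, Kac and Watanabe \cite{KW} showed that a C.I. quotient comes from a group generated by elements fixing a subspace of codimension at most two. Its singular locus then has pure codimension two, with transversal Du Val singularities. Nakajima \cite{Nakajima} classified the toric complete intersections, and Shmelkin \cite{Shmelkin} treated $SL_n$. For quivers, Bocklandt \cite{Bocklandt} handled the symmetric settings without loops, and Jo\'o \cite{Joo} those with one dimensional vertices. Jo\'o also showed that every singular quiver setting has a descendant whose quotient is the node $xy=zw$. These arguments depend on the combinatorics of the class at hand. Here we look for restrictions that hold for every reductive group.

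The first main result is in section 4. A local complete intersection with $k$-rational singularities has a singular locus of codimension at least $2k+2$ \cite{CDM}. Theorem \ref{thm:main} says that \emph{for reductive quotients this necessary condition is also sufficient}. It extends Boutot's theorem \cite{Boutot}, for C.I. quotients, from $k=0$ to all $k$. As a consequence we bound the number and the degrees of the relations. For instance, a C.I. quotient with an $s$ dimensional singular locus has at most $s+2$ relations, whatever $G$ and $V$ are. In section 5 we prove the sharp bound $s+2$ for the multiplicity of a hypersurface quotient.

The second main result, Theorem \ref{thm:ADE}, is a counterpart of the Kac--Watanabe theorem. \emph{The singularity of a C.I. quotient transversal to a component of its singular locus is a simple (ADE) hypersurface singularity}, apart from one case which we have not been able to exclude. In that case the component has odd codimension, and there are two equations with degenerate quadratic parts. The examples in section 6 show that, unlike for finite groups, the codimension can be arbitrarily large.

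The closest earlier results known to us are of two kinds. Chen, Dirks and Musta\c{t}\u{a} \cite{CDM} showed that singular local complete intersections with finite quotient or toroidal singularities are never $1$-rational. For cones over smooth projective varieties, Mallory \cite{Mallory1} found that bigness of the tangent bundle is necessary for being a direct summand of a polynomial ring. See \cite{HLS,SZ} for the failure of bigness on hypersurfaces and complete intersections. Rings of invariants usually have non-isolated singularities and generators of different degrees, so we proceed differently. Our main tool is the vanishing theorem of section 3. It is modelled on Broer's theorem for flag varieties \cite{Broer}, and its proof draws on the study of the Hodge cohomology of quotients in \cite{Teleman,HLP}.

We work over $\C$. Varieties are irreducible, and reductive groups need not be connected.

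\section{Preliminaries}

A minimal homogeneous generating set of $\C[V]^G$ embeds $V\git G$ in some $\C^N$, and the ideal of relations lies in $(x_1,\dots,x_N)^2$. The variety $V\git G$ is normal. It is a C.I. if and only if it is a local complete intersection at the origin.

\begin{defn}
A variety $X$ has \emph{reductive quotient singularities} if every point of $X$ has a common \'etale neighborhood with the origin of some $V\git G$.
\end{defn}

By \cite{Luna} this holds for every good quotient of a smooth variety by a reductive group. Examples are the affine and projective quiver moduli spaces, and the spectra of rings of semi-invariants of quivers.

\begin{lem}\label{lem:slice}
Let $X$ have reductive quotient singularities, and let $S$ be a component of $\Sing X$ of codimension $r$. At a general point of $S$, the variety $X$ is \'etale locally isomorphic to $\C^{\dim S}\times V\git G$, where $V\git G$ has dimension $r$ and is singular exactly at the origin.
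\end{lem}

\begin{proof}
We may assume that $X$ is the quotient of a representation. It has finitely many Luna strata. Along a stratum, $X$ is \'etale locally the product of the stratum with a fixed $V\git G$, and the stratum corresponds to the origin of $V\git G$ \cite{Luna}. Hence $\Sing X$ is a union of strata, and near a general point of $S$ it coincides with one of them. The corresponding cone $V\git G$ is singular only at its origin.
\end{proof}

We call this $V\git G$ the \emph{transversal singularity} along $S$. It is a C.I. if $X$ is a local complete intersection.

Next we recall some facts on Hodge modules, with the conventions of \cite[Section 2]{CDM}. Let $X$ have dimension $n$, and let $IC_X$ be its intersection complex Hodge module. Put
\[
I\Omega^p_X=\gr^F_{-p}\DR(IC_X)[p-n].
\]
This is a complex with coherent cohomology. It equals $\Omega^p_X$ on the smooth locus, and its formation commutes with \'etale pullback.

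\begin{thm}[\cite{Saito1,Saito2}; for (c) also \cite{DuBois}]\label{thm:saito}\
\begin{itemize}
\item[(a)] If $f:Z\to X$ is projective, then $f_*IC_Z$ is a direct sum of shifts of simple pure Hodge modules, and $\gr^F\DR$ commutes with $f_*$.
\item[(b)] If $X$ is closed of codimension $c$ in a smooth variety $A$, then
\[
R\mathcal{H}om_A(I\Omega_X^{n-p},\omega_A[c])\cong I\Omega_X^p .
\]
\item[(c)] If $Z$ has finite quotient singularities, then $IC_Z=\mathbb{Q}^H_Z[\dim Z]$, and $I\Omega_Z^p$ is the sheaf $\Omega_Z^{[p]}$ of reflexive $p$-forms.
\end{itemize}
\end{thm}

\begin{defn}[\cite{FL}]
Let $X$ be a local complete intersection. Let $\mu:\widetilde X\to X$ be a resolution which is an isomorphism over the smooth locus, such that $D=\mu^{-1}(\Sing X)$ is a simple normal crossing divisor. Then $X$ has \emph{$k$-rational singularities} if $\Omega^p_X\to R\mu_*\Omega^p_{\widetilde X}(\log D)$ is an isomorphism for all $p\le k$.
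\end{defn}

Let $X$ be a local complete intersection of codimension $c$ in a smooth variety $A$ of dimension $N=n+c$, with ideal $I$. The local cohomology module $\cM=\cH^c_X(\cO_A)$ has the filtration
\[
E_p=\{u\in\cM: I^{p+1}u=0\}\quad(p\ge0),\qquad E_p=0\quad(p<0),
\]
which is compatible with the order filtration on differential operators. Each $E_p/E_{p-1}$ is a locally free $\cO_X$-module. If $I=(f_1,\dots,f_c)$, a basis is given by the classes of $f_1^{-a_1}\cdots f_c^{-a_c}$ with $a_j\geq 1$ and $\sum a_j=p+c$.

The lowest weight piece $\cL\subset\cM$ underlies the Tate twist $IC_X(-c)$. Its Hodge filtration satisfies $F_p\cL\subset E_p$, with equality away from $\Sing X$ (see \cite{MP,CDM}). We write $\widetilde\alpha(X)$ for the minimal exponent of $X$ in $A$. The next two theorems contain all that we use about it.

\begin{thm}[\cite{CDM}]\label{thm:CDM}
For $k\ge0$ the following are equivalent:
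\begin{itemize}
\item[(i)] $X$ has $k$-rational singularities;
\item[(ii)] $\widetilde\alpha(X)>c+k$;
\item[(iii)] $F_k\cL=E_k$.
\end{itemize}
They imply that $\Sing X$ has codimension at least $2k+2$ in $X$.
\end{thm}

\begin{thm}[\cite{CDM2}]\label{thm:bound}
Let $X\subset\C^N$ be a complete intersection defined by $f_1,\dots,f_c\in(x_1,\dots,x_N)^2$. Give $x_i$ a weight $w_i>0$, and let $d_j$ be the least weight of a monomial of $f_j$. Then
\[
\widetilde\alpha(X)\le c+\frac{\sum_i w_i-\sum_j d_j}{\max_j d_j}.
\]
\end{thm}

Finally, for a smooth quotient stack $\cZ$ let $HH_i(\cZ)$ denote the Hochschild homology of the dg category $D^b(\cZ)=\operatorname{Perf}(\cZ)$. Hochschild homology is functorial, Morita invariant, and additive on semiorthogonal decompositions \cite{Keller}.

\begin{thm}[{\cite[Theorem 1.1]{HL}}]\label{thm:window}
Let $G$ be reductive and let $Y$ be a smooth $G$-variety, projective over an affine variety, with a linearized ample line bundle. Then there is a full dg subcategory of $D^b([Y/G])$ on which restriction to $D^b([Y^{ss}/G])$ is an equivalence.
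\end{thm}

\begin{thm}[\cite{FPSS}]\label{thm:HKR}
Let $\cZ$ be a smooth separated Deligne--Mumford stack which is the quotient of a quasi-projective variety by a linearized reductive group action, and let $I\cZ$ be its inertia stack. Then
\[
HH_i(\cZ)\cong\bigoplus_{p-q=i}H^q(I\cZ,\Omega^p_{I\cZ}).
\]
\end{thm}

\section{Intersection complexes of quotient varieties}

In this section $X=V\git G$ is arbitrary. We first dominate $X$ by an orbifold which is again a geometric invariant theory quotient.

\begin{lem}\label{lem:orbifold}
There are a $G$-variety $Y$, obtained from $V$ by repeatedly taking projective bundles of equivariant vector bundles, and a linearized ample line bundle on $Y$, such that all semistable points have finite stabilizers and $Y^{ss}\to V$ is surjective.
\end{lem}

\begin{proof}
Embed $G$ in $SL(U)$ with $m=\dim U\geq2$, and put
\[
Y=V\times\mathbb{P}(\End U)\times Fl(U).
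\]
Here $G$ acts on $\End U$ by left multiplication, and $Fl(U)$ is the variety of complete flags. For integers $\chi_1>\dots>\chi_m>0$, let $L_\chi$ be the ample line bundle on $Fl(U)$ with fibre $\bigotimes_i(U_i/U_{i-1})^{-\chi_i}$. We take $L=\cO(h)\boxtimes L_\chi$ for suitable $\chi$ and $h>0$.

Let $T$ be a maximal torus of $G$. Only finitely many subgroups of $T$ occur as stabilizers $T_y$ of points $y\in Y$. Suppose that the identity component $T_y^\circ$ is non-trivial. It acts on the fibre $L_y$ by the character
\[
-h\psi-\sum_i\chi_i\epsilon_i,
\]
where $\epsilon_1,\dots,\epsilon_m$ are its weights on $U$ in some order, and $\psi$ is one of them. There are finitely many possibilities for $(T_y^\circ,\psi,\epsilon_1,\dots,\epsilon_m)$, and in each of them some $\epsilon_i$ is non-zero. So we can choose $\chi$ with $\sum\chi_i\epsilon_i\neq0$ in every case. For all large $h$ the displayed characters are then non-zero, so no such $y$ is semistable.

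Thus no semistable point is fixed by a non-trivial torus of $G$. A closed orbit of $Y^{ss}$ has a reductive stabilizer, which must therefore be finite. Every orbit of $Y^{ss}$ has a closed orbit in its closure, so all stabilizers in $Y^{ss}$ are finite.

By the Cauchy formula, $H^0(\mathbb{P}(\End U),\cO(h))$ contains the $SL(U)$-module dual to $H^0(Fl(U),L_\chi)$ for infinitely many $h$. For such an $h$, the bundle $L$ has a non-zero invariant section that does not depend on the point of $V$. Then $Y^{ss}\to V$ is surjective.
\end{proof}

Put $\cZ=[Y^{ss}/G]$ and $Z=Y^{ss}\git G$. Then $\cZ$ is a smooth separated Deligne--Mumford stack with coarse space $Z$. The variety $Z$ has finite quotient singularities, and the natural map $f:Z\to X$ is projective and surjective.

\begin{lem}\label{lem:broer}
$H^q(Z,\Omega_Z^{[p]})=0$ for $q>p$.
\end{lem}

\begin{proof}
The category $D^b([V/G])$ is generated by the bundles $\cO_V\otimes M$, where $M$ runs over the irreducible representations of $G$. There are no higher Ext groups between them, since $V$ is affine and $G$ is reductive. So $D^b([V/G])$ is Morita equivalent to a linear category concentrated in degree zero, and $HH_i([V/G])=0$ for $i<0$.

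By the projective bundle formula, $D^b([Y/G])$ has a semiorthogonal decomposition into copies of $D^b([V/G])$. Hence $HH_i([Y/G])=0$ for $i<0$. By Theorem \ref{thm:window} the map $HH_i([Y/G])\to HH_i(\cZ)$ is surjective, so $HH_i(\cZ)=0$ for $i<0$.

Since $\cZ$ is a connected component of $I\cZ$, Theorem \ref{thm:HKR} gives $H^q(\cZ,\Omega^p_{\cZ})=0$ for $q>p$. Direct image to the coarse space is exact and sends $\Omega^p_{\cZ}$ to $\Omega_Z^{[p]}$, which proves the lemma.
\end{proof}

\begin{thm}\label{thm:vanishing}
If $X$ has reductive quotient singularities, then $\cH^q(I\Omega^p_X)=0$ for $q>p$.
\end{thm}

\begin{proof}
The statement is \'etale local, so let $X=V\git G$, of dimension $n$. Over a dense smooth open subset of $X$, the constant variation of Hodge structure is a direct summand of $R^0f_*\mathbb{Q}_Z$. By Theorem \ref{thm:saito} (a) and (c), $IC_X[-n]$ is therefore a direct summand of $f_*\mathbb{Q}^H_Z$. Applying $\gr^F_{-p}\DR$, we see that $I\Omega_X^p$ is a direct summand of $Rf_*\Omega_Z^{[p]}$. As $X$ is affine, the claim follows from Lemma \ref{lem:broer}.
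\end{proof}

\section{Complete intersection quotient varieties}

Let $X\subset A$ be a local complete intersection with reductive quotient singularities. We keep the notation $n$, $c$, $N$, $\cM$, $\cL$ of section 2.

\begin{lem}\label{lem:support}
Let $p\geq 0$, and suppose that $F_i\cL=E_i$ for all $i<p$. Then every component of the support of $Q=E_p/F_p\cL$ has codimension at most $2p+1$ in $X$.
\end{lem}

\begin{proof}
Consider the complex
\[
K=\gr^E_{p-N}\DR(\cM)=\bigl[\Omega_A^{N-p}\otimes\gr^E_0\cM\to\dots\to\Omega^N_A\otimes\gr^E_p\cM\bigr],
\]
placed in degrees $-p,\dots,0$. The corresponding complex for $\cL$ is
\[
K'=\gr^F_{p-N}\DR(\cL)=\gr^F_{p-n}\DR(IC_X)=I\Omega_X^{n-p}[p].
\]
By the hypothesis, the map $K'\to K$ is an isomorphism in negative degrees. In degree zero it is injective, with cokernel $\omega_A\otimes Q$. Applying $\mathbb{D}=R\mathcal{H}om_A(-,\omega_A[c])$ gives exact sequences
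\[
\cH^{i-1}(\mathbb{D}K')\longrightarrow\mathcal{E}xt_A^{c+i}(Q,\cO_A)\longrightarrow\cH^i(\mathbb{D}K).
\]

The terms of $K$ are locally free $\cO_X$-modules. Since $X$ is Cohen--Macaulay of codimension $c$, the functor $\mathbb{D}$ takes each of them to a sheaf. So $\cH^i(\mathbb{D}K)=0$ for $i>p$. By Theorem \ref{thm:saito} (b) we have $\mathbb{D}K'\cong I\Omega^p_X[-p]$, and by Theorem \ref{thm:vanishing} this has no cohomology in degrees above $2p$. Therefore
\[
\mathcal{E}xt_A^{c+i}(Q,\cO_A)=0\qquad\text{for }i>2p+1 .
\]

Now take a component of the support of $Q$, of codimension $t$ in $X$. At its generic point, $Q$ is a non-zero module of finite length over a regular local ring of dimension $c+t$. Hence $\mathcal{E}xt_A^{c+t}(Q,\cO_A)\ne0$, and so $t\le2p+1$.
\end{proof}

The first main result now follows by induction.

\begin{thm}\label{thm:main}
Let $X$ be a local complete intersection with reductive quotient singularities, and let $k\geq0$. Then $X$ has $k$-rational singularities if and only if $\Sing X$ has codimension at least $2k+2$.
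\end{thm}

\begin{proof}
The statement is local, so we may embed $X$ in a smooth variety $A$. Necessity is part of Theorem \ref{thm:CDM}.

Suppose that the codimension is at least $2k+2$. Let $0\le p\le k$, and assume that $F_i\cL=E_i$ for $i<p$, which is trivially true for $p=0$. The support of $E_p/F_p\cL$ lies in $\Sing X$, so its components have codimension greater than $2p+1$. By Lemma \ref{lem:support} it is empty. By induction $F_k\cL=E_k$, and Theorem \ref{thm:CDM} applies.
\end{proof}

\begin{cor}\label{cor:relations}
Let $V\git G$ be a singular C.I. of dimension $n$, with singular locus of dimension $s$, and put $k=\lfloor(n-s)/2\rfloor-1$. In a minimal homogeneous presentation of $\C[V]^G$, let the generators have degrees $w_1,\dots,w_N$. Let the relations have degrees $d_1,\dots,d_c$, and orders of vanishing $e_1,\dots,e_c$ at the origin of $\C^N$. Then
\[
k\max_j d_j<\sum_iw_i-\sum_jd_j,\qquad \sum_j(e_j-1)+k\max_je_j<n .
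\]
In particular $c\le s+1$ if $n-s$ is even, and $c\le s+2$ if $n-s$ is odd.
\end{cor}

\begin{proof}
By normality $k\geq0$. Theorems \ref{thm:main} and \ref{thm:CDM} give $\widetilde\alpha(V\git G)>c+k$. The two inequalities follow from Theorem \ref{thm:bound}, applied first with the weights $w_i$ and then with all weights equal to $1$. Since $e_j\ge2$, the second one gives $c\le n-2k-1$.
\end{proof}

\begin{rem}
The bound $s+1$ is attained for every $s$. The equations $y_j^2=y_{j-1}x_j$ for $2\le j\le n$, with $y_1=x_1$, define a quotient of $\C^n$ by a finite abelian group \cite{Watanabe}. It has $c=n-1$ and $s=n-2$.
\end{rem}

\section{Hypersurface quotient varieties}

When the singular locus has odd codimension, the rounding in Corollary \ref{cor:relations} loses information. For hypersurfaces we get further with an extension property of differential forms, which holds for all quotients.

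\begin{lem}\label{lem:extension}
Let $X=V\git G$, and let $\varphi:\Sigma\to X$ be a morphism from a normal variety of dimension $p$. Let $\Sigma^\circ\subset\Sigma$ be open, with complement of codimension at least two, and let $\eta\in H^0(\Sigma^\circ,\varphi^*\Omega_X^p)$. Then the rational $p$-form $\bar\eta$ that $\eta$ induces on $\Sigma$ is regular on every resolution of $\Sigma$.
\end{lem}

\begin{proof}
We may assume that $\Sigma$ is affine. Let $\pi:V\to X$ be the quotient map. Its base change $\rho:\Sigma\times_XV\to\Sigma$ is again a quotient by $G$. The map $\pi^*\Omega^p_X\to\Omega^p_V=\Lambda^pV^*\otimes\cO_V$ turns $\eta$ into an equivariant morphism $\tau:\rho^{-1}(\Sigma^\circ)\to\Lambda^pV^*$. Together with the projection $v$ to $V$, it gives an equivariant morphism
\[
\Psi=(v,\tau):\rho^{-1}(\Sigma^\circ)\longrightarrow W=V\oplus\Lambda^pV^* .
\]
The induced map $\Sigma^\circ\to W\git G$ extends to $\Sigma$, because $\Sigma$ is normal and $W\git G$ is affine.

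Let $\cO$ be the local ring of a prime divisor on a resolution of $\Sigma$, and let $K$ be its fraction field. We use the usual semistable reduction argument. Choose a $\bar K$-point $y$ of $\Sigma\times_XV$ over the generic point of $\Sigma$. The closure of the orbit of $\Psi(y)$ in $W\times_{W\git G}\operatorname{Spec}\cO$ is closed and $G$-stable. So its image in the quotient $\operatorname{Spec}\cO$ is closed, which means that this closure meets the closed fibre. Consequently there are a finite extension $K'$ of $K$, a discrete valuation ring $\cO'$ of $K'$ dominating $\cO$, and a $K'$-point $y'$ in the orbit of $y$, such that $\Psi(y')\in W(\cO')$.

In linear coordinates on $V$, the pullback of $\bar\eta$ to $K'$ is
\[
\sum_{i_1<\dots<i_p}\tau_{i_1\dots i_p}(y')\,dv_{i_1}(y')\wedge\dots\wedge dv_{i_p}(y').
\]
All functions in this expression lie in $\cO'$, so $\ord_{\cO'}\bar\eta\geq0$. If $\bar\eta\neq0$ and $b$ is the ramification index, the Hurwitz formula gives $\ord_{\cO'}\bar\eta+1=b(\ord_{\cO}\bar\eta+1)$. Hence $\ord_{\cO}\bar\eta\ge0$.
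\end{proof}

\begin{cor}\label{cor:split}
Let $\Sigma\subset X=V\git G$ be a normal Gorenstein surface, such that $\Omega^1_X|_\Sigma\to\Omega^1_\Sigma$ splits over the smooth locus of $\Sigma$. Then $\Sigma$ has at worst Du Val singularities.
\end{cor}

\begin{proof}
Over the smooth locus, the splitting lifts a local generator of $\omega_\Sigma$ to a section of $\Omega^2_X|_\Sigma$. By Lemma \ref{lem:extension} the generator is regular on a resolution. So $\Sigma$ has canonical singularities.
\end{proof}

Next we apply Lemma \ref{lem:extension} to a polar variety. The first step of the proof is a special case of Teissier's transversality theorem \cite{Teissier}.

\begin{lem}\label{lem:polar}
Suppose that $X=V\git G$ is isomorphic to the hypersurface
\[
g(z_1,\dots,z_m)+u_1^2+\dots+u_l^2=0\qquad(l\ge0),
\]
where $g$ vanishes to order $e\ge2$ at the origin. Let $2\le p\le m-1$, and suppose that $\{g=dg=0\}\subset\C^m$ has dimension at most $p-2$. Then $e\le p$.
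\end{lem}

\begin{proof}
Let $H=\{g=0\}\subset\C^m$, regarded as the subset $u=0$ of $X$. Consider the triples $(z,\C z,T_zH)$, where $z$ is a smooth point of $H$. Their closure has dimension $m-1$. So the pairs $(\ell,\Lambda)$ of a line and a hyperplane that occur as limits at $z=0$ form a set of dimension at most $m-2$.

Let $B\subset\C^m$ be a general subspace of dimension $m-p-1$. If $B\ne0$, then for a fixed pair with $\ell\subset\Lambda$ the condition $\ell\subset B\subset\Lambda$ has codimension $m-1$ in the Grassmannian. Hence no limit pair satisfies it. The same is trivially true if $B=0$.

Choose linear coordinates with $B=\{z_1=\dots=z_{p+1}=0\}$, and write $g_i=\partial g/\partial z_i$. Let $\Sigma_0$ be an irreducible component through the origin of
\[
\{g=g_{p+2}=\dots=g_m=0\}.
\]
It has dimension at least $p$, so it meets the smooth locus of $H$. There these equations define the preimage of a general linear subspace under the Gauss map. By Kleiman's transversality theorem, $\dim\Sigma_0=p$. At the smooth points of $H$ on $\Sigma_0$ we have $B\subset T_zH$. By the choice of $B$, no line of the tangent cone of $\Sigma_0$ at the origin lies in $B$.

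Let $F$ be a component of the exceptional divisor of the normalized blow-up of $\Sigma_0$ at the origin. It is finite over the projectivized tangent cone, so $(z_1:\dots:z_{p+1})$ is a finite morphism from $F$ to $\mathbb{P}^p$. After renumbering $z_1,\dots,z_{p+1}$, we may assume that
\[
a=\ord_Fz_1=\min_{1\le i\le m}\ord_Fz_i>0,
\]
and that $z_2/z_1,\dots,z_p/z_1$ are algebraically independent on $F$. Then
\[
dz_1\wedge\dots\wedge dz_p=z_1^{p-1}dz_1\wedge d(z_2/z_1)\wedge\dots\wedge d(z_p/z_1)
\]
has order exactly $pa-1$ along $F$.

Let $\varphi:\Sigma\to X$ be the normalization of $\Sigma_0$, and let $\Sigma^\circ$ be the preimage of the smooth locus of $H$. Its complement has codimension at least two. In $\varphi^*\Omega_X^1$ we have the relation
\[
g_1dz_1+\dots+g_{p+1}dz_{p+1}=0,
\]
and $g_1,\dots,g_{p+1}$ have no common zero on $\Sigma^\circ$. Therefore the local sections
\[
(-1)^i\,\frac{dz_1\wedge\dots\wedge\widehat{dz_i}\wedge\dots\wedge dz_{p+1}}{g_i}\qquad(1\le i\le p+1)
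\]
glue to a section $\eta\in H^0(\Sigma^\circ,\varphi^*\Omega^p_X)$. The relation also shows that $g_{p+1}$ is not identically zero on $\Sigma$, since $dz_1,\dots,dz_p$ are generically independent there. As $g_{p+1}\in(z_1,\dots,z_m)^{e-1}$, Lemma \ref{lem:extension} gives
\[
0\le\ord_F\bar\eta=pa-1-\ord_Fg_{p+1}\le(p-e+1)a-1 .
\]
Thus $e\le p$.
\end{proof}

\begin{thm}\label{thm:mult}
If $V\git G$ is a singular hypersurface whose singular locus has dimension $s$, then its multiplicity at the origin is at most $s+2$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:polar} with $l=0$ and $p=s+2$. Normality gives $p\le m-1$.
\end{proof}

The bound is attained by $x_1\cdots x_e=y^e$, where $s=e-2$. This is the quotient of $\C^e$ by the diagonal matrices of determinant one whose entries are $e$-th roots of unity.

\section{Describing the transversal singularities}

Recall that a hypersurface singularity of dimension at least two is \emph{simple}, or of type $A$, $D$, $E$, if in suitable analytic coordinates its equation is that of a Du Val singularity plus a sum of squares of further variables.

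\begin{lem}\label{lem:hypADE}
If $X=V\git G$ is a hypersurface whose only singular point is the origin, then this singularity is simple.
\end{lem}

\begin{proof}
The equation is quasi-homogeneous with positive weights, so the splitting lemma holds for it with a polynomial change of coordinates. We may thus write it as
\[
g(z_1,\dots,z_m)+u_1^2+\dots+u_l^2,
\]
where $g$ has order at least $3$ and the origin is its only critical point. Lemma \ref{lem:polar} with $p=2$ excludes $m\ge3$.

Since $X$ is normal, $m+l\ge3$. Let $\Sigma\subset X$ be the surface on which $u_i=0$ for all $i>3-m$. It is a hypersurface in $\C^3$ with an isolated singularity, so it is normal and Gorenstein. The derivatives of the equation with respect to the omitted variables vanish on $\Sigma$. Hence
\[
\Omega^1_X|_\Sigma=\Omega_\Sigma^1\oplus\bigoplus_{i>3-m}\cO_\Sigma\,du_i .
\]
By Corollary \ref{cor:split}, $\Sigma$ has a Du Val singularity, and so the singularity of $X$ is simple.
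\end{proof}

\begin{lem}\label{lem:quadrics}
Suppose that $X=V\git G\subset\C^N$, with $N\geq4$, has a minimal homogeneous presentation with two relations $f_1,f_2$. Then their quadratic parts $q_1,q_2$ do not define a smooth complete intersection in $\mathbb{P}^{N-1}$.
\end{lem}

\begin{proof}
Suppose that they do. Then the pencil spanned by $q_1$ and $q_2$ is simultaneously diagonalizable and has $N$ distinct singular members. The grading gives a linear action of $\C^*$ that preserves the pencil. Being connected, $\C^*$ fixes the singular members and their vertices. So it fixes every member of the pencil and acts diagonally, and therefore it acts by scalars. Thus all generators have the same degree, and $f_j=q_j$.

In the diagonalizing coordinates, $\Sigma=X\cap\{x_5=\dots=x_N=0\}$ is the cone over an elliptic quartic curve. The derivatives $\partial q_j/\partial x_i$ with $i\geq5$ vanish on $\Sigma$, so $\Omega^1_X|_\Sigma\to\Omega^1_\Sigma$ splits. This contradicts Corollary \ref{cor:split}.
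\end{proof}

Combining these lemmas with section 4 gives the second main result.

\begin{thm}\label{thm:ADE}
Let $X$ be a local complete intersection with reductive quotient singularities, and let $S$ be a component of $\Sing X$ of codimension $r$. Then one of the following holds for the transversal singularity along $S$.
\begin{itemize}
\item[(a)] It is a simple hypersurface singularity.
\item[(b)] The number $r$ is odd, and it is defined in $\C^{r+2}$ by two equations of order two, whose quadratic parts do not define a smooth complete intersection in $\mathbb{P}^{r+1}$.
\end{itemize}
In particular (a) holds whenever $r$ is even, and whenever $X$ is locally a hypersurface.
\end{thm}

\begin{proof}
By Lemma \ref{lem:slice}, the transversal singularity is a C.I. quotient with $n=r$ and $s=0$. By Corollary \ref{cor:relations}, either $c=1$, or $c=2$ and $r=2k+3$. In the first case Lemma \ref{lem:hypADE} gives (a). In the second case the corollary gives
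\[
(e_1-1)+(e_2-1)+k\max(e_1,e_2)<2k+3 .
\]
This forces $e_1=e_2=2$, and Lemma \ref{lem:quadrics} gives (b).
\end{proof}

We finish with examples of case (a) in dimension greater than two. The first two are rings of semi-invariants of quivers. They also add to the quadrics that are listed as direct summands of polynomial rings in \cite{Mallory2}.

\begin{prop}
Each of the following is of the form $V\git G$:
\begin{itemize}
\item[(i)] the singularity $A_1$ in every odd dimension $2m+1\ge5$;
\item[(ii)] the singularity $A_1$ in dimension $4$;
\item[(iii)] the singularity $D_4$ in dimension $3$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $SL_m$ act on $m+1$ vectors $v_i$ and one covector $\xi$. By the first fundamental theorem, the invariants are generated by the $m+1$ signed maximal minors $B_i$ of the vectors and by the pairings $M_i=\xi(v_i)$. Cramer's rule gives $\sum B_iM_i=0$. General orbits are closed and free, so the quotient has dimension $m(m+2)-(m^2-1)=2m+1$. It is therefore this non-degenerate quadric.

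(ii) Take $m=3$ in (i), and regard the four vectors as an element of $\C^3\otimes\C^2\otimes\C^2$. Let $SL_2$ act on the middle factor. Then $B$ and $M$ become $2\times2$ matrices, the action is $(B,M)\mapsto(Bh^{-1},hM)$, and the relation reads $\operatorname{tr}(BM)=0$. The $SL_2$-invariants of an arbitrary pair $(B,M)$ are generated by $x=\det B$, $y=\det M$ and the entries of $BM$, with the single relation $xy=\det(BM)$. Setting the trace of $BM$ equal to zero leaves a non-degenerate quadric in five variables.

(iii) The quotient of four vectors in $\C^2$ by $SL_2$ is the quadric $p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}=0$. Scale the first three vectors by $t_1,t_2,t_3$ with $t_1t_2t_3=1$. The invariants of this torus are generated by
\[
x=p_{14}p_{24}p_{34},\quad y=p_{12}p_{13}p_{23},\quad z=p_{12}p_{34},\quad w=p_{14}p_{23},
\]
and the quotient is $xy=zw(z+w)$.
\end{proof}

By (i), singular C.I. quotients with $k$-rational singularities exist for every $k$. We know no example of case (b) of Theorem \ref{thm:ADE}, and we expect that there is none. We also do not know the full list of simple singularities that are reductive quotients.

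\end{document}
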